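# A short proof of global well-posedness for the helical Euler equation in the whole space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo and Zhao proved that the helical Euler equation in the whole space is globally well posed in $L^1_1\cap L^\infty_1$, and that solutions exist for all data in $L^1\cap L^\infty$. We give a short, self-contained proof. One pointwise inequality for the three-dimensional Biot–Savart kernel gives both the log-Lipschitz bound and uniqueness. One compactness lemma gives both existence and continuous dependence. The proof also removes the first-moment hypothesis from the uniqueness theorem.

## 1. Introduction

### The equation

Points of $\mathbb R^2$ are written $p,q$, and points of $\mathbb R^3$ are written $x=(x',x_3)$. Put $p^\perp=(-p_2,p_1)$ and $\langle p\rangle=(1+|p|^2)^{1/2}$. For functions on $\mathbb R^2$, set
$$\|w\|_{L^r_m}=\|\langle\cdot\rangle^m w\|_{L^r},\qquad \|w\|=\|w\|_{L^1}+\|w\|_{L^\infty}.$$
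The log-Lipschitz modulus is $\mu(r)=r(1+\log^+(1/r))$, with $\mu(0)=0$. It is increasing, and $\mu(r)\ge r$.

Let $R_\theta$ be the clockwise rotation of $\mathbb R^2$ by $\theta$, and set
$$Px=R_{-x_3}x',\qquad \xi(x)=(x_2,-x_1,1),\qquad G(x,y)=-\frac1{4\pi}\frac{x-y}{|x-y|^3}\wedge\xi(y).$$
A function $w$ on $\mathbb R^2$ defines the helical vorticity $\Omega=(w\circ P)\xi$. Its Biot–Savart velocity and its reduced planar velocity are
$$Uw(x)=\int_{\mathbb R^3}G(x,y)\,w(Py)\,dy,\qquad Hw(p)=(Uw)'(p,0)+p^\perp (Uw)_3(p,0).$$
The substitution $y=(R_aq,a)$ turns this into the formula for $H$ in [GZ]. The helical Euler equation is $\partial_tw+Hw\cdot\nabla w=0$.

A *weak solution* with datum $w_0$ is a function $w\in L^\infty([0,T];L^1\cap L^\infty)$ such that
$$\int w(t)\phi(t)-\int w_0\phi(0)=\int_0^t\!\!\int w\,(\partial_t\phi+Hw\cdot\nabla\phi)\tag{1}$$
for all $t\in[0,T]$ and $\phi\in C_c^\infty([0,T]\times\mathbb R^2)$. By (1), $w(t)$ is continuous in $t$ as a distribution, so the bound on $\|w(t)\|$ holds for every $t$. A *Lagrangian solution* is a weak solution with $w(t)\circ X_t=w_0$, where $X$ is the flow of $Hw$.

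### Previous results

In domains with bounded cross-section, global well-posedness without swirl is due to Dutrifoy [Du] for smooth solutions and to Ettinger and Titi [ET] for bounded vorticity. In the whole space, weak solutions were constructed by Bronzi, Lopes Filho and Nussenzveig Lopes [BLN] and by Jiu, Li and Niu [JLN].

The best result I know for bounded vorticity in the whole space is that of Guo and Zhao [GZ, Theorem 1.1]. They prove:

- existence of a Lagrangian solution, with locally log-Lipschitz velocity, for $w_0\in L^1\cap L^\infty$;
- uniqueness in $L^\infty([0,T];L^1_1\cap L^\infty_1)$ for $w_0\in L^1_1\cap L^\infty_1$;
- convergence of solutions in $L^1_1$, uniformly on $[0,T]$, when the data converge in $L^1_1$ and are bounded in $L^\infty_1$.

I know of no other proof of this theorem. The recent uniqueness theorem of Ding, Li and Niu [DLN] for exterior cylinders also assumes $L^1_1\cap L^\infty_1$.

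For planar flows, elementary proofs of Yudovich's theorem are given in [MP], [CS] and [DL]. They use a kernel bound $C/|p-q|$, which fails for $H$: a wide helix acts as a solenoid, so the kernel does not decay as $|q|\to\infty$.

### The result

**Theorem.** Let $T>0$.

1. Every $w_0\in L^1\cap L^\infty$ is the datum of a Lagrangian solution. For any such solution, $Hw(t)$ is locally log-Lipschitz, uniformly in $t$. If $w_0\in L^r_m$, with $m\ge0$ and $1\le r\le\infty$, then $w(t)$ is bounded in $L^r_m$.
2. If $w_0\in L^1\cap L^\infty_1$, the Lagrangian solution is unique.
3. Let $m\ge0$ and $w_0\in L^1_m\cap L^\infty_1$. Suppose $w_{0,n}\to w_0$ in $L^1_m$ and $\sup_n\|w_{0,n}\|_{L^\infty}<\infty$. Then any Lagrangian solutions $w_n$ with data $w_{0,n}$ converge in $C([0,T];L^1_m)$ to the solution with datum $w_0$.

With $m=1$ this contains the theorem of Guo and Zhao. It is stronger in two ways. Part 2 needs no first moment: it asks only that $w_0$ be integrable and $\Omega_0$ be bounded, so it covers $w_0=\langle p\rangle^{-3}$. Part 3 needs no weighted bound on $\sup|w_{0,n}|$. As in [GZ], uniqueness for general data in $L^1\cap L^\infty$ is not claimed.

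### What is simpler

The proof in [GZ] estimates the planar kernel by a case analysis in the angle, and separately estimates increments of $G$ in each variable. We never estimate the planar kernel, and we treat both variables of $G$ at once in inequality (3).

Each term on the right of (3) involves only one of the two solutions being compared. Uniqueness therefore reduces to a change of variables. It needs no double integral, no Jensen inequality and no further splitting into periods.

Finally, Lemma 4 replaces the Picard iteration for smooth data, the identification of its limits, the approximation of rough data, and the separate proof of continuous dependence.

Several ideas are borrowed. Lifting to $\mathbb R^3$ for uniqueness comes from [GZ]. Flows are compared in the supremum norm in [DL], and in weighted supremum norms in [CK] and [EJ]. Time stepping is used for existence in [CS]. No result of these papers is used. Beyond basic measure theory, we need only Carathéodory's existence theorem for ODEs, Gronwall's inequality, Liouville's theorem for spatially smooth fields, and the Arzelà–Ascoli theorem.

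## 2. The kernel

For $\delta\ge0$, call $x,\tilde x\in\mathbb R^3$ *$\delta$-close* if $|x-\tilde x|\le\delta\min\{\langle x'\rangle,\langle\tilde x'\rangle\}$. Define
$$g(x,y)=\frac{\langle y'\rangle}{|x-y|^2},\qquad g_\delta(x,y)=g(x,y)\Big(\delta+\min\Big\{1,\frac{\delta\langle x'\rangle}{|x-y|}\Big\}\Big).$$
Since $|\xi(y)|=\langle y'\rangle$, we have $|G|\le g$.

**Lemma 1.** There is an absolute constant $C$ such that the following hold for $w\in L^1\cap L^\infty$.

(a) For $0<\varepsilon\le1$,
$$\int g(x,y)|w(Py)|\,dy\le C\langle x'\rangle\big(\varepsilon\|w\|_{L^\infty}+\varepsilon^{-2}\|w\|_{L^1}\big).\tag{2}$$

(b) If $x,\tilde x$ are $\delta$-close and $y,\tilde y$ are $\delta$-close, with $x\ne y$ and $\tilde x\ne\tilde y$, then
$$|G(x,y)-G(\tilde x,\tilde y)|\le g_\delta(x,y)+g_\delta(\tilde x,\tilde y).\tag{3}$$

(c) For $\delta\ge0$,
$$\int g_\delta(x,y)|w(Py)|\,dy\le C\langle x'\rangle\,\mu(\delta)\Big(\|w\|+\operatorname*{ess\,sup}_{|q|\le2\langle x'\rangle}\langle q\rangle|w(q)|\Big).\tag{4}$$

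*Proof.* Write $z=x-y$ and $\rho=\langle x'\rangle$. Then $\langle y'\rangle\le\rho+|z'|$.

(a) Put $A=\langle z'\rangle$, so that $g\le2\rho A/|z|^2$. The region $|z|<\varepsilon$ contributes at most $C\rho\varepsilon\|w\|_{L^\infty}$. For $|z|\ge\varepsilon$ we have $A^2+z_3^2=1+|z|^2\le2\varepsilon^{-2}|z|^2$, so $g\le4\rho\varepsilon^{-2}A/(A^2+z_3^2)$. Moreover,
$$\sum_{n\in\mathbb Z}\frac{A}{A^2+(z_3+2\pi n)^2}\le\frac1A+\frac1{2\pi}\int_{\mathbb R}\frac{A\,ds}{A^2+s^2}\le\frac32 .$$
The function $|w(Py)|$ is $2\pi$-periodic in $y_3$, with integral $2\pi\|w\|_{L^1}$ over $\mathbb R^2\times[0,2\pi]$. Summing over periods gives (2).

(b) Let $\tilde z=\tilde x-\tilde y$ and $k(z)=z/|z|^3$. By symmetry, assume $|z|\le|\tilde z|$. Then $|k(z)-k(\tilde z)|\le2/|z|^2$, and also
$$|k(z)-k(\tilde z)|\le\frac{|z-\tilde z|}{|\tilde z|^3}+|z|\Big(\frac1{|z|^3}-\frac1{|\tilde z|^3}\Big)\le\frac{4|z-\tilde z|}{|z|^3}.$$
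Closeness gives $|y-\tilde y|\le\delta\langle y'\rangle$ and $|z-\tilde z|\le\delta(\rho+\langle y'\rangle)\le\delta(2\rho+|z|)$. Hence
$$\begin{aligned}4\pi|G(x,y)-G(\tilde x,\tilde y)|&\le|k(z)-k(\tilde z)|\,\langle y'\rangle+|k(\tilde z)|\,|y-\tilde y|\\&\le g(x,y)\big(8\min\{1,\delta\rho/|z|\}+5\delta\big)\le8g_\delta(x,y).\end{aligned}$$

(c) The minimum in $g_\delta$ is at most $\delta$ when $|z|\ge\rho$. Thus
$$g_\delta\le2\delta g+\mathbf 1_{|z|<\rho}\,\frac{\langle y'\rangle}{|z|^2}\min\{1,\delta\rho/|z|\}.$$
For the first term, use (2) with $\varepsilon=1$. For the second, note that $|Py|=|y'|\le2\rho$ when $|z|<\rho$, and that
$$\int_{|z|<\rho}\min\{1,\delta\rho/|z|\}\frac{dz}{|z|^2}=4\pi\rho\int_0^1\min\{1,\delta/s\}\,ds\le4\pi\rho\,\mu(\delta).\qquad\square$$

## 3. Flows

We first recall Osgood's inequality. If $u\ge0$ is continuous on $[0,T]$ and $\eta,K\ge0$, then
$$u(t)\le\eta+K\int_0^t\mu(u)\ \text{ for all }t\quad\Longrightarrow\quad u\le e\,\eta^{\exp(-KT)},\tag{5}$$
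provided the last quantity is less than $1$. Indeed, for $\eta>0$ the function $v=\eta+K\int_0^t\mu(u)$ satisfies $\dot v\le K\mu(v)$. So $e^{Kt}\log(e/v)$ is nondecreasing while $v\le1$, which gives (5). For $\eta=0$, let $\eta\downarrow0$.

Call a field $b:[0,T]\times\mathbb R^d\to\mathbb R^d$ *admissible* if it is measurable in $t$, divergence free in $x$, and there are constants $L$ and $(L_R)_{R>0}$ such that
$$|b(t,x)|+|x\cdot b(t,x)|\le L\langle x\rangle^2\quad\text{on }\mathbb R^d,\qquad |b(t,x)-b(t,y)|\le L_R\,\mu(|x-y|)\quad\text{on }B_R.$$
The next lemma is standard ODE theory.

**Lemma 2.** An admissible field $b$ has a unique flow $X$, with the following properties.

(a) Each $X_t$ is a measure-preserving homeomorphism, and $\Lambda^{-1}\langle x\rangle\le\langle X_t(x)\rangle\le\Lambda\langle x\rangle$ with $\Lambda=e^{LT}$.

(b) On $[0,T]\times B_R$, the map $(t,x)\mapsto X_t^{-1}(x)$ has a modulus of continuity depending only on $R$, $T$ and the constants of $b$.

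(c) If admissible fields with common constants converge to $b$ locally uniformly on $[0,T]\times\mathbb R^d$, their flows converge to $X$ locally uniformly.

*Proof.* Trajectories exist locally, by Carathéodory's theorem. Any trajectory $\gamma$ satisfies $|\frac d{dt}\langle\gamma\rangle|\le L\langle\gamma\rangle$. It therefore extends to $[0,T]$ and obeys the bounds in (a).

Let $\gamma,\tilde\gamma$ be trajectories of two admissible fields $b,\tilde b$, both staying in $B_R$. Apply (5) forward and backward from a time $s$. This gives
$$\sup_{[0,T]}|\gamma-\tilde\gamma|\le e\Big(|\gamma(s)-\tilde\gamma(s)|+T\sup_{[0,T]\times B_R}|b-\tilde b|\Big)^{\exp(-L_RT)}$$
whenever the right side is less than $1$. Uniqueness, the homeomorphism property and (c) follow. So does (b): for $x,y\in B_R$, the trajectories of $b$ through $(t,x)$ and $(s,y)$ are within $|x-y|+C_R|t-s|$ of each other at time $s$.

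Let $b^\varepsilon$ be the spatial mollification of $b$ at scale $\varepsilon\le1$. These fields are admissible with common constants, because $|x\cdot b(t,y)|\le|y\cdot b(t,y)|+|b(t,y)|$ for $|x-y|\le1$. They converge to $b$ locally uniformly. By Liouville's theorem, their flows satisfy $\int\phi\circ X^\varepsilon_t=\int\phi$ for $\phi\in C_c(\mathbb R^d)$. The integrands are supported in a fixed ball, so (c) gives $\int\phi\circ X_t=\int\phi$. $\square$

**Lemma 3.** For $w\in L^1\cap L^\infty$,
$$DP(x)\,Uw(x)=Hw(Px).\tag{6}$$
If $w$ depends measurably on $t$ and $\|w(t)\|\le M$, then $Uw$ and $Hw$ are admissible, with constants determined by $M$.

*Proof.* The screw motion $S_\theta x=(R_\theta x',x_3+\theta)$ has as its derivative a rotation $Q_\theta$. We have $P\circ S_\theta=P$ and $G(S_\theta x,S_\theta y)=Q_\theta G(x,y)$. Hence $Uw\circ S_\theta=Q_\theta Uw$, and both $DP\,Uw$ and $(Uw)_3$ are invariant under $S_\theta$. On the plane $x_3=0$, (6) is the definition of $H$. Since $x=S_{x_3}(Px,0)$, it holds everywhere. Likewise $(Uw)_3(x)=(Uw)_3(Px,0)$.

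By (2), and since $p\cdot p^\perp=0$,
$$|Uw(x)|\le CM\langle x'\rangle,\qquad |Hw(p)|+|p\cdot Hw(p)|\le CM\langle p\rangle^2.\tag{7}$$
Apply (3) and (4) with $\tilde y=y$ and $\delta=|x-\tilde x|$. This gives $|Uw(x)-Uw(\tilde x)|\le C_RM\mu(|x-\tilde x|)$ on $B_R$, and hence a bound of the same form for $Hw$.

The field $G(\cdot,y)$ is the curl of $\xi(y)/(4\pi|\cdot-y|)$. So $\operatorname{div}Uw=0$, by (2) and Fubini's theorem. Test this identity against $\chi(x_3)\phi(Px)$, where $\phi\in C_c^\infty(\mathbb R^2)$, $\chi\in C_c^\infty(\mathbb R)$ and $\int\chi=1$. On each horizontal plane $P$ is a rotation, so (6) gives
$$0=\int_{\mathbb R}\chi\int_{\mathbb R^2}Hw\cdot\nabla\phi+\int_{\mathbb R}\dot\chi\int_{\mathbb R^2}(Uw)_3(\cdot,0)\,\phi=\int_{\mathbb R^2}Hw\cdot\nabla\phi .$$
Thus $\operatorname{div}Hw=0$. $\square$

By Lemmas 2 and 3, every Lagrangian solution has a locally log-Lipschitz velocity and satisfies
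$$\|w(t)\|_{L^r_m}\le\Lambda^m\|w_0\|_{L^r_m}.\tag{8}$$
This proves all of part 1 except existence.

## 4. Uniqueness

*Proof of part 2.* Let $w,\tilde w$ be Lagrangian solutions with datum $w_0\in L^1\cap L^\infty_1$. Constants may now depend on $T$ and $w_0$. By (8), both solutions are bounded in $L^1\cap L^\infty_1$.

Let $X$ and $Y$ be the flows of $Hw$ and $Uw$. By (6), $P$ maps trajectories of $Uw$ to trajectories of $Hw$, so $P\circ Y_t=X_t\circ P$. Since $|Px|=|x'|$, it follows that
$$w(t)\circ P\circ Y_t=w_0\circ P,\qquad \Lambda^{-1}\langle\alpha'\rangle\le\langle Y_t(\alpha)'\rangle\le\Lambda\langle\alpha'\rangle.\tag{9}$$
The same holds for $\tilde w$ and the flow $\tilde Y$ of $U\tilde w$, with a common $\Lambda$. Define
$$\delta(t)=\Lambda\sup_{\alpha\in\mathbb R^3}\frac{|Y_t(\alpha)-\tilde Y_t(\alpha)|}{\langle\alpha'\rangle}.$$
By (7) and (9), both trajectories starting at $\alpha$ have speed at most $C\langle\alpha'\rangle$. So $\delta$ is finite and Lipschitz, and $\delta(0)=0$. By (9), the points $Y_t(\alpha)$ and $\tilde Y_t(\alpha)$ are $\delta(t)$-close for every $\alpha$.

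Fix $t$ and $\alpha$, and put $x=Y_t(\alpha)$, $\tilde x=\tilde Y_t(\alpha)$. Change variables by the measure-preserving maps $Y_t$ and $\tilde Y_t$, apply (3), change back, and apply (4):
$$\begin{aligned}
|Uw(t,x)-U\tilde w(t,\tilde x)|&=\Big|\int\big[G(x,Y_t(\beta))-G(\tilde x,\tilde Y_t(\beta))\big]\,w_0(P\beta)\,d\beta\Big|\\
&\le\int g_{\delta(t)}(x,y)|w(t,Py)|\,dy+\int g_{\delta(t)}(\tilde x,y)|\tilde w(t,Py)|\,dy\\
&\le C\langle\alpha'\rangle\,\mu(\delta(t)).
\end{aligned}$$
Integrate in time, divide by $\langle\alpha'\rangle$ and take the supremum over $\alpha$. This gives $\delta(t)\le C\int_0^t\mu(\delta)$, so $\delta\equiv0$ by (5). Thus $Y=\tilde Y$, and $w=\tilde w$ by (9). $\square$

## 5. Existence and continuous dependence

**Lemma 4.** Let $m\ge0$, let $w_{0,n}\to w_0$ in $L^1_m$, and assume $\sup_n\|w_{0,n}\|_{L^\infty}<\infty$. Let $\sigma_n:[0,T]\to[0,T]$ converge uniformly to the identity. Suppose that
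$$w_n(t)=w_{0,n}\circ(X^n_t)^{-1},$$
where $X^n$ is the flow of the admissible field $b_n(t)=Hw_n(\sigma_n(t))$. Then a subsequence of $(w_n)$ converges in $E=C([0,T];L^1_m)$ to a Lagrangian solution with datum $w_0$.

*Proof.* The norms $\|w_n(t)\|=\|w_{0,n}\|$ are bounded, so the $b_n$ have common constants by Lemma 3.

Fix $\phi\in C_c(\mathbb R^2)$. By Lemma 2(a,b), the functions $\phi\circ(X^n_t)^{-1}$ are uniformly bounded, equicontinuous in time and space, and supported in a fixed ball. By Arzelà–Ascoli, they form a precompact subset of $E$. Also,
$$\sup_t\|w_n(t)-\phi\circ(X^n_t)^{-1}\|_{L^1_m}\le\Lambda^m\|w_{0,n}-\phi\|_{L^1_m}.$$
Taking $\phi$ close to $w_{0,n}$ shows that $w_n\in E$. Taking $\phi$ close to $w_0$ shows that, for every $\varepsilon>0$, all but finitely many $w_n$ lie within $\varepsilon$ of a precompact set. So $(w_n)$ is totally bounded. Pass to a subsequence with $w_n\to w$ in $E$. The limit inherits the uniform $L^\infty$ bound.

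The differences $w_n(\sigma_n(t))-w(t)$ are bounded in $L^\infty$ and tend to $0$ in $L^1$, uniformly in $t$. Apply (2) to them, and let $n\to\infty$ and then $\varepsilon\to0$. This shows that $b_n\to Hw$ locally uniformly. By Lemma 2(c), $X^n$ converges to the flow $X$ of $Hw$. Hence, for every test function $\phi$ and every $t$,
$$\int w(t)\phi(t)=\lim_n\int w_{0,n}(q)\,\phi(t,X^n_t(q))\,dq=\int w_0(q)\,\phi(t,X_t(q))\,dq.$$
Since $X_t$ preserves measure, this says that $w(t)=w_0\circ X_t^{-1}$. Applying the chain rule to $\phi(t,X_t(q))$ in the last integral gives (1). $\square$

*Proof of existence in part 1.* Set $w_n(0)=w_0$. For $j=0,1,\dots$ in turn, define $w_n$ on $[j/n,(j+1)/n]$ by transporting $w_n(j/n)$ along the time-independent field $Hw_n(j/n)$. By Lemmas 2 and 3, each step is well defined and preserves $\|w_n(t)\|$. Apply Lemma 4 with $m=0$, $w_{0,n}=w_0$ and $\sigma_n(t)=\lfloor nt\rfloor/n$. $\square$

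*Proof of part 3.* Apply Lemma 4 with $\sigma_n(t)=t$. Every subsequence of $(w_n)$ has a further subsequence converging in $E$ to a Lagrangian solution with datum $w_0$. By part 2 the limit is always the same, so the whole sequence converges. $\square$

This completes the proof of the Theorem.

## 6. Complement: weak solutions are Lagrangian

This section is not needed for the Theorem. Guo and Zhao note that the word "Lagrangian" can be dropped from their uniqueness statement, by the linear theory of [CJMO]. Here is a direct proof by duality. It uses the small loss of regularity of log-Lipschitz flows over short times, an idea familiar from [BC].

**Proposition.** Every weak solution is Lagrangian.

*Proof.* The field $b=Hw$ is admissible by Lemma 3. Let $X$, $b^\varepsilon$ and $X^\varepsilon$ be as in the proof of Lemma 2. Fix a ball $B$, and choose $R$ with $X_t(B)\subset B_R$ for all $t$. All trajectories of the $b^\varepsilon$ that meet $B_R$ stay in one fixed ball. On that ball, the log-Lipschitz bound gives a constant $K$ with
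$$|b-b^\varepsilon|\le K\varepsilon\log(e/\varepsilon),\qquad|\nabla b^\varepsilon|\le K\log(e/\varepsilon).$$

Let $0\le s<t\le T$ with $K(t-s)\le\frac12$, and let $\phi\in C_c^\infty(B_R)$. For $s\le r\le t$, put $\phi^\varepsilon(r)=\phi\circ X^\varepsilon_t\circ(X^\varepsilon_r)^{-1}$. This function solves $\partial_r\phi^\varepsilon+b^\varepsilon\cdot\nabla\phi^\varepsilon=0$, and Gronwall's inequality gives $|\nabla\phi^\varepsilon|\le(e/\varepsilon)^{1/2}\|\nabla\phi\|_{L^\infty}$. It is Lipschitz and supported in a fixed ball, so by mollification it is a valid test function on $[s,t]$. Therefore
$$\int w(t)\phi-\int w(s)\phi^\varepsilon(s)=\int_s^t\!\!\int w\,(b-b^\varepsilon)\cdot\nabla\phi^\varepsilon=O\big(\varepsilon^{1/2}\log(e/\varepsilon)\big).$$
Let $\varepsilon\to0$, using Lemma 2(c) with initial time $s$. We obtain $\int w(t)\phi=\int w(s)\,\phi\circ X_t\circ X_s^{-1}$. Hence $w(t)\circ X_t=w(s)\circ X_s$ almost everywhere in $B$. Finitely many such steps give $w(t)\circ X_t=w_0$ in $B$, and $B$ was arbitrary. $\square$
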